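# The Optimal Redundancy of Randomized Vector Quantizers in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rejection-sampled universal quantizer of Ling and Li is within $\log_2 e\approx1.44$ bits of the volume lower bounds for three high resolution problems: quantization with a given maximum error, quantization with a given mean squared error, and exact simulation of an additive noise channel. We determine the optimal gap as the dimension grows. It tends to $\log_2 e$ bits for maximum error, so rejection sampling is asymptotically optimal there. It tends to $(1-\gamma)\log_2 e\approx0.61$ bits, where $\gamma$ is Euler's constant, for mean squared error and for every i.i.d. noise with finite Fisher information and a finite logarithmic moment. For Gaussian noise, we attain a gap of at most $0.61$ bits in every dimension. The converses rest on a covering inequality, which also shows that equal balls of total density $\lambda$ cover at most a fraction $1-e^{-\lambda}+o(1)$ of high-dimensional space.

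## I. Introduction

The classical converse for high resolution quantization compares each cell with a ball [1]. For a quantizer whose error must have a prescribed density $f$, each cell is compared with a superlevel set of $f$, which gives the layered entropy bound [2], [3]. Neither argument charges for the fact that such sets need not tile space.

Ling and Li [3] showed that this costs at most one nat per vector. Their rejection-sampled universal quantizer (RSUQ) and its layered version (LRSUQ) give
$$0\le R_n^{\max}\le1,\qquad 0\le R_n^{\rm mse}\le 1,\qquad 0\le\Delta(f)\le1, \tag{1}$$
the last under a mild tail condition. These are the optimal redundancies in dimension $n$ for maximum error, for mean squared error (MSE), and for error density $f$. They are defined in Section II.

In this paper, we close these gaps in high dimensions. Main contributions:

- For maximum error, $R_n^{\max}=1-O(n^{-1/2}\ln^{3/2}n)$ (Theorem 9). No quantizer improves on RSUQ by more than a vanishing number of bits per vector.
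- For MSE, $R_n^{\rm mse}=1-\gamma+O(n^{-1}\ln^2n)$ (Theorem 12). Hence Zador's random coding bound gives the correct constant.
- For Gaussian noise, $\Delta(f)\le1-\gamma$ in every dimension, and this is tight within $O(n^{-1}\ln^2 n)$ (Theorem 13).
- For i.i.d. noise with finite Fisher information and a finite logarithmic moment, $\Delta(f^{\otimes n})\to1-\gamma$ (Theorem 14).
- Random partial coverings of $\mathbb R^n$ by equal balls are asymptotically optimal (Theorem 7).

### A. Related Works

Zador's bounds [1] place $R_n^{\rm mse}$ between $0$ and $1-\gamma+o(1)$. Conway and Sloane [4] conjectured a stronger converse. Ordentlich [5] showed that lattices come exponentially close to Zador's upper bound, and reported Agrell's observation that this bound is numerically close to the conjectured converse. To our knowledge, a matching converse had not been proved.

For channel simulation, Flamich, Hill, Alajaji and Linder [6] extended the one-nat characterization to general channels. Li [7] sharpened the upper bound using the Poisson functional representation [8], and obtained an achievable constant term after the $\frac12\ln n$ redundancy of memoryless channels [9]. Li also proved optimality among bounds that depend only on the mutual information, using a channel whose input is a random set. The achievability half of Theorem 14 is the high resolution form of Li's bound. Its new half is the converse, which holds for each given noise in the class. Theorem 13 improves on this form of Li's bound for Gaussian noise in every dimension.

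Partial coverings were studied by Erdős, Few and Rogers [10]. At density one, their work leaves the limiting covered fraction between $1-1/e$ and about $0.92$; see [11]. Hoehner and Kur [11] obtained the limit $1-1/e$ for antipodal families of $e^{o(\sqrt n)}$ spherical caps, by Gaussian approximation and Šidák's inequality. We use the same two tools, but apply them locally and without symmetry. To remove symmetry, we rotate two independent Gaussian vectors. This self-convolution device appears in the Gaussian product inequalities of Nakamura and Tsuji [12] and Mulgund [13]. For half-spaces of equal measure, the exact extremal problem behind Lemma 3 was solved in [14].

### Notations

Entropy is in nats. Write $\mu$ for Lebesgue measure, $B^n$ for the unit ball, $\kappa_n:=\mu(B^n)$ and $m_\tau:=\mu(\tau B^n)$. Let $\mathcal N$ be the standard Gaussian measure on $\mathbb R^n$, and let $\nu:=\mu\otimes\mathcal N$. The vector $\mathbf G\sim\mathcal N$ is independent of the input and the state of the quantizer. The standard normal tail is $\bar\Phi$, so $\bar\Phi(b)\le e^{-b^2/2}$ for $b\ge0$. For $E\sim\mathrm{Exp}(1)$, we have $\mathbb E[\ln E]=-\gamma$. All sets and maps are measurable, and constants in $O(\cdot)$ are absolute.

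## II. Randomized Quantizers

We use the setting of [3].

**Definition 1.** A *randomized quantizer* consists of a random state $S$ and a map $Q(\mathbf x,s)\in\mathbb R^n$ with countable range for each $s$. Let $\mathbf X\sim\mathrm{Unif}(\tau B^n)$ be independent of $S$, and write $\mathbf Y:=Q(\mathbf X,S)$ and $\mathbf Z:=\mathbf Y-\mathbf X$. The *normalized entropy* is
$$\overline H(Q):=\limsup_{\tau\to\infty}\big(H(\mathbf Y|S)-\ln m_\tau\big).$$
The *maximum error* is $r:=\sup_{\mathbf x,s}\|Q(\mathbf x,s)-\mathbf x\|$, and the *MSE* is $D:=\limsup_{\tau\to\infty}\mathbb E\|\mathbf Z\|^2$.

Given $S$, list the reconstruction points $\mathbf y_i$ whose cells have volume $v_i>0$ inside $\tau B^n$. Let $M$ be the $v_i$ of the cell containing $\mathbf X$. Then
$$\sum_iv_i=m_\tau,\qquad H(\mathbf Y|S)-\ln m_\tau=\mathbb E[-\ln M]. \tag{2}$$
For any points $\mathbf y_i$ and sets $\mathcal A_i$, the union bound gives
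$$\mathbb P(\exists i:\mathbf y_i-\mathbf X\in\mathcal A_i)\le\sum_i\mu(\mathcal A_i)/m_\tau. \tag{3}$$

Taking infima over quantizers with $0<r<\infty$ and $0<D<\infty$ respectively, define
$$R_n^{\max}:=\inf_Q\Big(\overline H(Q)+\ln(\kappa_nr^n)\Big),\qquad R_n^{\rm mse}:=\inf_Q\Big(\overline H(Q)+\frac n2\ln\frac{(n+2)D}{n}+\ln\kappa_n\Big).$$
The two expressions are $n$ times the per-dimension maximum error redundancy and Zador redundancy of [3]. Both are unchanged when $Q$ is rescaled.

For a density $f$, let $L_t^+(f):=\{f\ge t\}$ and $f_T(t):=\mu(L_t^+(f))$. If $\mathbf Z\sim f$ and $U\sim\mathrm{Unif}(0,1)$ are independent, then $T:=Uf(\mathbf Z)$ has density $f_T$, and $\mathbf Z$ is uniform over $L_T^+(f)$ given $T$. The *layered entropy* [2] is $h_L(f):=\mathbb E[\ln f_T(T)]=-h(T)$. Let $\overline H^*(f)$ be the infimum of $\overline H(Q)$ subject to $Q(\mathbf x,S)-\mathbf x\sim f$ for every $\mathbf x$, and put
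$$\Delta(f):=\overline H^*(f)+h_L(f).$$

Our upper bounds use two Poisson constructions. The first is Zador's random quantizer with a random intensity. The second is the Poisson functional representation [8], with the bound of [7]. The proof is in Appendix A.

**Proposition 2.**

(a) Let $\Lambda>0$ be random with $\mathbb E|\ln\Lambda|<\infty$. There is a quantizer with $\overline H(Q)\le\mathbb E[\ln\Lambda]$ whose error, for every input, has density $\Lambda\exp(-\Lambda\kappa_n\|\mathbf z\|^n)$ given $\Lambda$.

(b) Suppose $h_L(f)$ and $\int f(\mathbf z)\ln(1+\|\mathbf z\|)\,d\mathbf z$ are finite. With $\Theta\sim\mathrm{Gamma}(2,1)$ independent of $T$,
$$\Delta(f)\le1-\gamma+I(\Theta;\Theta T).$$

## III. Partial Coverings

Our converses replace a bound $\lambda$ in (3) by approximately $1-e^{-\lambda}$. We first show that small Gaussian half-spaces cannot cover much more than independent events do. The four results of this section are proved in Appendices B and C.

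**Lemma 3.** Let $\mathcal H_1,\mathcal H_2,\ldots\subseteq\mathbb R^n$ each be empty or a closed half-space, with $p_i:=\mathcal N(\mathcal H_i)\le\delta$. Then
$$\mathcal N\Big(\bigcup_i\mathcal H_i\Big)\le1-e^{-\sum_ip_i}+2\delta^{1/7}.$$

To use this in Euclidean space, we regard a uniform point as a Gaussian perturbation of another uniform point.

**Definition 4.** A set $\mathcal E\subseteq\mathbb R^n\times\mathbb R^n$ is *$\delta$-flat* if every section $\{\mathbf g:(\mathbf w,\mathbf g)\in\mathcal E\}$ is empty or is a closed half-space of $\mathcal N$-measure at most $\delta$.

**Lemma 5.** Fix $\sigma>0$. For any countable family of points $\mathbf y_i$, sets $\mathcal F_i\subseteq\mathbb R^n\times\mathbb R^n$ and $\delta$-flat sets $\mathcal E_i$,
$$\mathbb P\big(\exists i:(\mathbf y_i-\mathbf X+\sigma\mathbf G,\mathbf G)\in\mathcal F_i\big)\le1-\exp\Big(-\sum_i\frac{\nu(\mathcal E_i)}{m_\tau}\Big)+\sum_i\frac{\nu(\mathcal F_i\setminus\mathcal E_i)}{m_\tau}+2\delta^{1/7}+\eta_\tau,$$
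where $\eta_\tau$ depends only on $n,\sigma,\tau$ and tends to $0$ as $\tau\to\infty$.

A ball becomes almost flat once its radius is slightly randomized. Set
$$b:=\sqrt{28\ln n},\qquad\sigma:=\frac{6b}{\sqrt n},\qquad\xi:=\frac{\sigma^2}{2}(\|\mathbf G\|^2-n),\qquad\alpha:=2n\sigma^4=O\Big(\frac{\ln^2n}{n}\Big), \tag{4}$$
and
$$\omega(u):=\min_{1/2\le a\le2}\kappa_n\Big(\frac{n}{ae}\Big)^{n/2}e^{au},\qquad u\in\mathbb R. \tag{5}$$
The function $\ln\omega$ is concave with slopes in $[1/2,2]$. Since $x\le e^{x-1}$,
$$\mu\{\mathbf z:\|\mathbf z\|^2/2\le u\}\le\omega(u),\quad\text{with equality for }n/4\le u\le n. \tag{6}$$

**Proposition 6.** For every sufficiently large $n$, there is $\tau_n$ such that the following holds. If $\tau\ge\tau_n$ and a countable family $(\mathbf y_i,u_i)$ satisfies $\sum_i\omega(u_i)\le\lambda m_\tau$, then
$$\mathbb P\big(\exists i:\|\mathbf y_i-\mathbf X\|^2/2\le u_i+\xi\big)\le\min\big\{e^\alpha\lambda,\;1-\exp(-e^\alpha\lambda)+4n^{-2}\big\}.$$

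**Theorem 7.** There is a positive sequence $\beta_n=O(n^{-1/2}\ln^{3/2}n)$ such that the following holds for large $n$, all $r,\lambda>0$, and $\tau\ge\tau_0(n,r)$. Balls of radius $r$ with total volume at most $\lambda m_\tau$ cover at most a fraction
$$1-\exp(-e^{\beta_n}\lambda)+5n^{-2}$$
of $\tau B^n$.

Independent uniform centers cover an expected fraction tending to $1-e^{-\lambda}$ as $\tau\to\infty$. Hence the optimum in the partial covering problem of [10] tends to $1-e^{-\lambda}$ as $n\to\infty$, for every $\lambda$.

## IV. Optimal Redundancy of Quantization

### A. Maximum Error

The next lemma converts a covering bound into an entropy bound. It is proved in Appendix D.

**Lemma 8.** Let $v:=\mu(\mathcal A)\in(0,\infty)$, $a\ge1$ and $0<\epsilon<1$. Suppose that for all large $\tau$, every finite family $\mathbf y_1,\ldots,\mathbf y_k$ satisfies
$$\mathbb P(\exists i:\mathbf y_i-\mathbf X\in\mathcal A)\le1-e^{-akv/m_\tau}+\epsilon.$$
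Then every quantizer whose error lies in $\mathcal A$ almost surely satisfies
$$\overline H(Q)+\ln v\ge\frac2a-1-2\epsilon\ln\frac e\epsilon.$$

**Theorem 9.** We have $1-O(n^{-1/2}\ln^{3/2}n)\le R_n^{\max}\le1$. The same bounds hold for $\Delta(\mathrm{Unif}(B^n))$.

*Proof.* The upper bound is attained by RSUQ [3]. For the lower bound, Theorem 7 lets us apply Lemma 8 with $\mathcal A=rB^n$, $a=e^{\beta_n}$ and $\epsilon=5n^{-2}$. ∎

For general error sets, the constant in (1) cannot be lowered even in a fixed dimension. The proof, in Appendix E, uses an additive analogue of the random-set channel in [7].

**Proposition 10.** For each $n\ge1$, the supremum of $\Delta(\mathrm{Unif}(\mathcal A))$ over finite unions of cubes $\mathcal A\subseteq\mathbb R^n$ equals $1$.

### B. Mean Squared Error

The following inequality, proved in Appendix F, gives the converse for both MSE and Gaussian noise.

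**Proposition 11.** For large $n$ and $\tau\ge\tau_n$, every quantizer with $\mathbb E\|\mathbf Z\|^2<\infty$ satisfies
$$\mathbb E[-\ln M]+\mathbb E\big[\ln\omega(\|\mathbf Z\|^2/2)\big]\ge-\gamma-O(n^{-1}\ln^2n).$$

**Theorem 12.** We have $R_n^{\rm mse}=1-\gamma+O(n^{-1}\ln^2n)$.

*Proof.* Rescale so that $D=n$. Taking $a=1$ in (5) gives $\ln\omega(u)\le\ln\kappa_n+\frac n2\ln\frac ne+u$. By (2) and Proposition 11,
$$\overline H(Q)+\ln\kappa_n+\frac n2\ln n\ge-\gamma-O(n^{-1}\ln^2n).$$
Adding $\frac n2\ln(1+\frac2n)=1+O(1/n)$ proves the lower bound.

For the upper bound, which is Zador's, use Proposition 2(a) with $\Lambda=1$. Then $\overline H(Q)\le0$ and $D=\kappa_n^{-2/n}\Gamma(1+2/n)$. The redundancy is at most $\frac n2\ln\big((1+\frac2n)\Gamma(1+\frac2n)\big)=1-\gamma+O(1/n)$. ∎

A lattice quantizer with cells of unit volume has $\overline H(Q)=0$ and normalized second moment $D/n$. Combining Theorem 12 with the lattices of [5, Theorem II.8], the smallest normalized second moment of a lattice in $\mathbb R^n$ is
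$$\frac{\Gamma(1+2/n)}{n\kappa_n^{2/n}}\Big(1+O\Big(\frac{\ln^2n}{n^2}\Big)\Big).$$
Zador's two bounds differ by a factor $1+\Theta(1/n)$.

## V. Nonuniform Error Distribution

### A. Gaussian Noise

LRSUQ writes the Gaussian as a mixture of uniform distributions over balls. By Theorem 9, each such layer costs almost one nat. We instead use layers of the form $\ell\exp(-\ell\kappa_n\|\mathbf z\|^n)$, which a nearest-neighbor rule produces exactly.

**Theorem 13.** If $f(\mathbf z)\propto\exp(-c\|\mathbf z\|^p)$ on $\mathbb R^n$, with $c>0$ and $0<p\le n$, then $\Delta(f)\le1-\gamma$. For the standard Gaussian density $f$ and $n\ge2$,
$$1-\gamma-O(n^{-1}\ln^2n)\le\Delta(f)\le1-\gamma.$$

The proof is in Appendix G. For $n=1$, the Gaussian has $\Delta(f)=0$ by [2]. The upper bound is strictly smaller than that of Proposition 2(b), since $\Theta$ and $\Theta T$ are never independent.

The table compares bounds on the normalized excess information $(\overline H(Q)+h(f))/n$ for Gaussian noise, in bits per dimension.

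| $n$ | Lower bound [3] | LRSUQ [3] | Theorem 13 |
|---|---|---|---|
| 2 | 0.416 | 1.138 | 0.721 |
| 4 | 0.306 | 0.666 | 0.458 |
| 8 | 0.208 | 0.388 | 0.284 |
| 24 | 0.101 | 0.161 | 0.126 |

### B. General Memoryless Noise

The constant $1-\gamma$ does not require rotational symmetry or convex level sets. The following is proved in Appendix H.

**Theorem 14.** Let $f$ be an absolutely continuous density on $\mathbb R$ with $J:=\int_{f>0}(f')^2/f<\infty$ and $\int f(z)\ln(1+|z|)\,dz<\infty$. Then
$$\lim_{n\to\infty}\Delta(f^{\otimes n})=1-\gamma.$$
If also $\varsigma^2:=\mathrm{Var}[\ln f(Z)]<\infty$ for $Z\sim f$, then
$$\overline H^*(f^{\otimes n})=-nh(f)+\tfrac12\ln(2\pi e\,n\varsigma^2)-\gamma+o(1). \tag{7}$$

Some hypothesis on $f$ is needed. Cubes tile, so $\Delta(f^{\otimes n})=0$ when $f$ is uniform over an interval.

## VI. Conclusion and Discussions

In high dimensions, the failure of the ideal cells to tile costs one nat under a maximum error constraint. It costs $1-\gamma$ nats for MSE and for smooth memoryless noise. Unstructured codebooks attain both values, so lattices can save only a vanishing number of bits per vector.

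The converses for balls and memoryless noise are asymptotic, and our constants are too large to be informative in practical dimensions. We do not know the true rates of convergence. We have also not determined whether Theorem 14 extends to densities with jumps, such as the one-sided exponential.

## Appendix

### A. Proof of Proposition 2

Let $\Pi$ be a unit-rate Poisson process on $\mathbb R^n\times(0,\infty)$, independent of $\Lambda$, and let $S=(\Lambda,\Pi)$. In (b), take $\Lambda$ constant. On input $\mathbf x$, select a point $(\mathbf Y,K)\in\Pi$ as follows, and output $\mathbf Y$.

- For (a), select the point $(\mathbf y,k)$ with $k\le\Lambda$ that minimizes $\|\mathbf y-\mathbf x\|$. The error has the stated density.
- For (b), minimize $k/f(\mathbf y-\mathbf x)$. The pairs $(\mathbf y-\mathbf x,\,k/f(\mathbf y-\mathbf x))$ with $f(\mathbf y-\mathbf x)>0$ form a Poisson process of intensity $f(\mathbf z)\,d\mathbf z\,dt$. Hence $\mathbf Z\sim f$ and $K=Ef(\mathbf Z)$, with $E\sim\mathrm{Exp}(1)$ independent of $\mathbf Z$.

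On the null event that there is no unique minimizer, output $\mathbf 0$. In both cases, the law of $(\mathbf Z,K,\Lambda)$ does not depend on $\mathbf x$, and $\mathbb E\ln(1+\|\mathbf Z\|)<\infty$.

Consider the density $q_\tau(\mathbf y):=c_\tau^{-1}(1+(\|\mathbf y\|-\tau)_+)^{-n-1}$. Polar integration gives $c_\tau\le(1+n/\tau)m_\tau$ for $\tau\ge1$. For any conditional density $q(k|\Lambda)$, the sum of $q_\tau(\mathbf y)q(k|\Lambda)$ over $\Pi$ has mean $1$. Applying $\ln x\le x-1$ to the ratio of this weight to the probability of the selected point given $S$, we get
$$H(\mathbf Y|S)\le\ln c_\tau+(n+1)\mathbb E\ln\big(1+(\|\mathbf Y\|-\tau)_+\big)+\mathbb E[-\ln q(K|\Lambda)].$$
The variable $(\|\mathbf Y\|-\tau)_+$ is at most $\|\mathbf Z\|$ and tends to $0$ in probability. Dominated convergence gives $\overline H(Q)\le\mathbb E[-\ln q(K|\Lambda)]$.

For (a), take $q$ uniform over $(0,\Lambda]$. For (b), take $q$ to be the density of $K$. Since $\Theta U\sim\mathrm{Exp}(1)$, the variable $K$ has the law of $\Theta T$. Finally,
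$$h(\Theta T)=h(T)+\mathbb E\ln\Theta+I(\Theta;\Theta T),\qquad\mathbb E\ln\Theta=1-\gamma.\qquad∎$$

### B. Proofs of Lemmas 3 and 5

We use two classical results.

- Šidák's inequality [15]: the $\mathcal N$-measure of a finite intersection of origin-symmetric slabs is at least the product of their measures.
- Nelson's hypercontractive inequality [16]: if $N,N'$ are jointly Gaussian standard normal variables with correlation $\varrho$, then $\|\mathbb E[\varphi(N')|N]\|_2\le\|\varphi(N')\|_{1+\varrho^2}$.

*Proof of Lemma 3.* By taking limits, it suffices to treat finitely many half-spaces $\mathcal H_i=\{\langle\mathbf u_i,\cdot\rangle\ge b_i\}$ with $\|\mathbf u_i\|=1$. Let $\lambda:=\sum_ip_i$ and $q:=1-\mathcal N(\bigcup_i\mathcal H_i)$.

Let $\mathbf G'$ be an independent copy of $\mathbf G$. The vectors $(\mathbf G\pm\mathbf G')/\sqrt2$ are independent with law $\mathcal N$, so
$$q^2=\mathbb P\big(\forall i:\ |\langle\mathbf u_i,\mathbf G'\rangle|<\sqrt2b_i-\langle\mathbf u_i,\mathbf G\rangle\big).$$
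Put $\pi_i:=\bar\Phi(\sqrt2b_i-\langle\mathbf u_i,\mathbf G\rangle)$, the probability that $(\mathbf G+\mathbf G')/\sqrt2\in\mathcal H_i$ given $\mathbf G$. Then $\mathbb E\pi_i=p_i$, and hypercontractivity with $\varrho^2=1/2$ gives $\mathbb E\pi_i^2\le p_i^{4/3}$.

Apply Šidák's inequality given $\mathbf G$. Then use $0\le e^{-x}-(1-x)_+\le x^2/2$ for $x\ge0$, one factor at a time, and finally Jensen's inequality:
$$q^2\ge\mathbb E\prod_i(1-2\pi_i)_+\ge\mathbb E e^{-2\sum_i\pi_i}-2\sum_i\mathbb E\pi_i^2\ge e^{-2\lambda}-2\lambda\delta^{1/3}.$$
Therefore
$$e^{-\lambda}-q\le\min\{e^{-\lambda},\sqrt{2\lambda}\,\delta^{1/6}\}\le(8\lambda^3e^{-\lambda}\delta)^{1/7}\le2\delta^{1/7},$$
where the minimum is bounded by the geometric mean with weights $1/7$ and $6/7$. ∎

*Proof of Lemma 5.* Let $\eta_\tau$ be the total variation distance between $(\mathbf X-\sigma\mathbf G,\mathbf G)$ and $(\mathbf X,\mathbf G)$. It equals $\mathbb E[\mu(\tau B^n\setminus(\tau B^n-\sigma\mathbf G))]/m_\tau$, which tends to $0$ by dominated convergence.

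At a cost of $\eta_\tau$, we may consider the event $\{\exists i:(\mathbf y_i-\mathbf X,\mathbf G)\in\mathcal F_i\}$ instead. Each pair $(\mathbf y_i-\mathbf X,\mathbf G)$ has density at most $1/m_\tau$ with respect to $\nu$. So replacing every $\mathcal F_i$ by $\mathcal E_i$ costs at most $\sum_i\nu(\mathcal F_i\setminus\mathcal E_i)/m_\tau$.

Given $\mathbf X$, the remaining events are half-spaces in $\mathbf G$, or empty, with measures $p_i(\mathbf X)\le\delta$. Also $\mathbb Ep_i(\mathbf X)\le\nu(\mathcal E_i)/m_\tau$. Lemma 3 and the concavity of $1-e^{-x}$ complete the proof. ∎

### C. Proofs of Proposition 6 and Theorem 7

*Proof of Proposition 6.* Take $n$ large enough that $\sigma^2\le1/4$. For $a\in[1/2,2]$,
$$\ln\mathbb Ee^{a\xi}=-\frac n2\big(\ln(1-a\sigma^2)+a\sigma^2\big)\le\frac{na^2\sigma^4}2\le\alpha.$$
Using the minimizing $a$ in (5), we get $\mathbb E\,\omega(u+\xi)\le e^\alpha\omega(u)$. With (3) and (6), this proves the bound $e^\alpha\lambda$.

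For the other bound, note that $n\sigma^2/2=18b^2$, and define
$$\mathcal F_u:=\{(\mathbf w,\mathbf g):\|\mathbf w\|^2/2+18b^2-u\le\sigma\langle\mathbf w,\mathbf g\rangle\},$$
$$\mathcal D_u:=\{\mathbf w:\|\mathbf w\|^2/2+18b^2-u\le\sigma b\|\mathbf w\|\}.$$
Expanding the square shows that $(\mathbf z+\sigma\mathbf G,\mathbf G)\in\mathcal F_u$ if and only if $\|\mathbf z\|^2/2\le u+\xi$. In particular, $\nu(\mathcal F_u)\le e^\alpha\omega(u)$.

For $\mathbf w\notin\mathcal D_u$, the section of $\mathcal F_u$ is empty or a half-space at distance more than $b$ from the origin. Hence $\mathcal E_u:=\mathcal F_u\setminus(\mathcal D_u\times\mathbb R^n)$ is $\delta$-flat with $\delta=e^{-b^2/2}=n^{-14}$.

Since $\sigma b\|\mathbf w\|\le3b^2(1+\|\mathbf w\|^2/n)$, every $\mathbf w\in\mathcal D_u$ satisfies $(1-6b^2/n)\|\mathbf w\|^2/2\le u-15b^2$. By (6) and the slope bound on $\ln\omega$,
$$\nu(\mathcal F_u\setminus\mathcal E_u)\le\mu(\mathcal D_u)\le(1-6b^2/n)^{-n/2}\omega(u-15b^2)\le e^{6b^2-7.5b^2}\omega(u)\le n^{-3}\omega(u).$$
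Choose $\tau_n$ so that $\eta_\tau\le n^{-2}$ for $\tau\ge\tau_n$. Lemma 5 bounds the probability by $1-\exp(-e^\alpha\lambda)+\lambda n^{-3}+3n^{-2}$. This suffices when $\lambda\le n$. When $\lambda>n$, the claimed bound exceeds $1$. ∎

*Proof of Theorem 7.* Rescale so that $r=\sqrt n$. Each ball then has volume $\omega(n/2)$. For $a>0$,
$$\ln\mathbb Ee^{-a\xi}=\frac n2\big(a\sigma^2-\ln(1+a\sigma^2)\big)\le\frac{na^2\sigma^4}4.$$
The Chernoff bound gives $\mathbb P(\xi<-t)\le n^{-2}$ for $t:=\sigma^2\sqrt{2n\ln n}$.

If $\mathbf X$ is covered and $\xi\ge-t$, then the event of Proposition 6 occurs with $u_i=n/2+t$. Since $\omega(u_i)\le e^{2t}\omega(n/2)$, the theorem holds with $\beta_n=\alpha+2t$. ∎

### D. Proof of Lemma 8

Condition on $S$. Almost surely, the $i$-th cell lies in $\mathbf y_i-\mathcal A$ up to a null set, so $M\le v$. For $\theta\in(0,1)$, let $k$ be the number of cells with $v_i>\theta v$, and put $\lambda:=kv/m_\tau$. Applying the hypothesis to these cells,
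$$\mathbb E\min\{1,\theta v/M\}=\mathbb P(M\le\theta v)+\theta\lambda\ge e^{-a\lambda}+\theta\lambda-\epsilon\ge\frac\theta a\ln\frac e\theta-\epsilon.$$
The last step uses $a\ge1$ and $\min_x(e^{-x}+\theta x)=\theta\ln(e/\theta)$.

As in [6], we use the identity $\int_0^1\min\{1,\theta/x\}\,d\theta/\theta=1-\ln x$ for $0<x\le1$. Restricting the integral to $[\epsilon,1]$ gives
$$1+\mathbb E\ln\frac vM\ge\int_\epsilon^1\Big(\frac1a\ln\frac e\theta-\frac\epsilon\theta\Big)d\theta\ge\frac2a-2\epsilon\ln\frac e\epsilon.$$
Average over $S$ and apply (2). ∎

### E. Proof of Proposition 10

The upper bound is from [3]. For the lower bound, fix $p,\epsilon\in(0,1/2)$, and choose $k_0$ with $(1-p)^{k_0}\le\epsilon$. Form $\mathcal B\subseteq\mathbb Z/N\mathbb Z$ by including each element independently with probability $p$.

The fraction left uncovered by $k\le k_0$ given shifts of $\mathcal B$ has mean at least $(1-p)^k$. Changing one element of $\mathcal B$ changes this fraction by at most $k_0/N$. By the bounded differences inequality, it falls $\epsilon$ below its mean with probability at most $\exp(-2\epsilon^2N/k_0^2)$. There are at most $k_0N^{k_0}$ choices of shifts.

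Hence, for large $N$, there is a set $\mathcal B$ with $|\mathcal B|\ge(1-\epsilon)pN$ such that any $k$ shifts leave a fraction at least $(1-p)^k-\epsilon$ uncovered. For $k>k_0$ this condition is automatic. For an integer $L\ge1$, let
$$\mathcal A:=\{\mathbf z\in[0,LN)\times[0,1)^{n-1}:\lfloor z_1\rfloor\bmod N\in\mathcal B\},\qquad v:=\mu(\mathcal A)=L|\mathcal B|.$$

Fix $\mathbf y_1,\ldots,\mathbf y_k$. For large $\tau$, replacing $\mathbf X$ by $\mathbf X-I\mathbf e_1$, with $I$ independent and uniform over $\{0,\ldots,N-1\}$, changes probabilities by at most $\epsilon$. Given $\mathbf X$, the event $\mathbf y_i-\mathbf X+I\mathbf e_1\in\mathcal A$ requires $I$ to lie in a shift of $\mathcal B$. It is possible only if $\mathbf y_i-\mathbf X\in(-N,LN)\times[0,1)^{n-1}$, and the expected number of such $i$ is at most $k(L+1)N/m_\tau$.

By Jensen's inequality, the hypothesis of Lemma 8 holds with error $2\epsilon$ and
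$$a=\frac{(L+1)\ln(1/(1-p))}{L(1-\epsilon)p}.$$
Since $h_L(\mathrm{Unif}(\mathcal A))=\ln v$, letting $p,\epsilon\to0$ and $L\to\infty$ completes the proof. ∎

### F. Proof of Proposition 11

Let $\Psi(t):=1-\exp(-e^t)$, the distribution function of $\ln E$. Suppose $\mathbb P(W\le t)\le e^t$ for all $t$. Then, for every $c>0$,
$$\mathbb EW\ge-\gamma-2e^{-c}-\int_{-c}^c\big(\mathbb P(W\le t)-\Psi(t)\big)_+dt. \tag{8}$$
To see this, compare $\mathbb E\min\{W,c\}=c-\int_{-\infty}^c\mathbb P(W\le t)\,dt$ with the same formula for $\ln E$. The range $t<-c$ contributes at most $e^{-c}$, and $\mathbb E\min\{\ln E,c\}\ge-\gamma-e^{-c}$.

Now take $W:=\ln\omega(\|\mathbf Z\|^2/2-\xi)-\ln M+\alpha$. Condition on $S$, and define $u_i$ by $\omega(u_i)=e^{t-\alpha}v_i$. If $W\le t$, then $\|\mathbf y_i-\mathbf X\|^2/2\le u_i+\xi$ for the cell containing $\mathbf X$. Since $\sum_i\omega(u_i)=e^{t-\alpha}m_\tau$, Proposition 6 gives
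$$\mathbb P(W\le t)\le\min\{e^t,\Psi(t)+4n^{-2}\}.$$
By (8) with $c=\ln n$, we have $\mathbb EW\ge-\gamma-O(1/n)$.

Finally, $\xi$ has mean zero and is independent of $\mathbf Z$. Concavity gives $\mathbb E\ln\omega(\|\mathbf Z\|^2/2-\xi)\le\mathbb E\ln\omega(\|\mathbf Z\|^2/2)$, and the result follows from (4). ∎

### G. Proof of Theorem 13

The superlevel sets of $f$ are centered balls, so $\kappa_n\|\mathbf Z\|^n/f_T(T)\sim\mathrm{Unif}(0,1)$. Therefore
$$\mathbb E\ln(\kappa_n\|\mathbf Z\|^n)=h_L(f)-1. \tag{9}$$

Write $f(\mathbf z)=\varphi(\kappa_n\|\mathbf z\|^n)$. Then $\varphi(v)\propto\exp(-c'v^{p/n})$ and $\int_0^\infty\varphi=1$. For $0<p/n\le1$, the function $\exp(-c'v^{p/n})$ is the Laplace transform of a positive stable law, degenerate when $p=n$ [17, Ch. XIII]. Hence $\varphi(v)=\int e^{-\ell v}\pi(d\ell)$ for a measure $\pi$ on $(0,\infty)$.

Integrating over $v$ shows that $\pi(d\ell)/\ell$ is a probability measure. Let $\Lambda$ have this law. Then
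$$f(\mathbf z)=\mathbb E\big[\Lambda\exp(-\Lambda\kappa_n\|\mathbf z\|^n)\big].$$
In this mixture, $\Lambda\kappa_n\|\mathbf Z\|^n\sim\mathrm{Exp}(1)$. So $\ln\Lambda$ is integrable, and (9) gives $\mathbb E\ln\Lambda=-h_L(f)+1-\gamma$. Proposition 2(a) proves the upper bound.

For the Gaussian converse, let $\chi:=\|\mathbf Z\|^2/n$. By (6), and by (5) with $a=1$,
$$\ln\omega(\|\mathbf Z\|^2/2)-\ln(\kappa_n\|\mathbf Z\|^n)\le\frac n2(\chi-1-\ln\chi)\,\mathbf 1\{\chi\notin[1/2,2]\}.$$
The event on the right has exponentially small probability, and $\mathbb E(\chi-1-\ln\chi)^2=O(1)$. By Cauchy–Schwarz, the right side has exponentially small mean. Proposition 11, (2) and (9) give the lower bound. ∎

### H. Proof of Theorem 14

Write $F:=f^{\otimes n}$, and let $T$, $f_T$ and $L_t^+$ refer to $F$. Since $\int|f'|\le\sqrt J$, the density $f$ is bounded and $J>0$. Boundedness and the logarithmic moment make $h(f)$ finite. The bounds $-\ln\sup F\le h_L(F)\le h(F)$ of [3] then make $h_L(F)$ finite. In this appendix, $b$ and $\sigma$ are chosen afresh.

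**Step 1: the law of $\ln T$ spreads out.** For every null set $\mathcal C$, we have $f'=0$ almost everywhere on $f^{-1}(\mathcal C)$. Since $J>0$, the law of $\ln f(Z_1)$ therefore has a nonzero absolutely continuous part. The convolution of a bounded nonzero subdensity with itself is continuous. So the law of $\ln f(Z_1)+\ln f(Z_2)$ dominates a positive multiple of the uniform law over some interval.

Grouping the coordinates in pairs, we obtain
$$\ln T\overset d=\ln U+\Sigma_N+\Xi.$$
Here $\Sigma_k$ is a sum of $k$ i.i.d. uniform variables over that interval, and $N\to\infty$ in probability. The three objects $U$, $(\Sigma_k)_k$ and $(N,\Xi)$ are independent.

The density of $\Sigma_k$ is unimodal, and its maximum tends to $0$. Its total variation distance from any fixed shift of itself thus tends to $0$. Consequently,
$$d_{\rm TV}(cT,T)\to0\quad\text{for every fixed }c>0. \tag{10}$$

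**Step 2: achievability.** The entropic central limit theorem [18] gives $h(\Sigma_k)=\frac12\ln(2\pi e\,\mathrm{Var}\,\Sigma_k)+o(1)$. The Gaussian maximum entropy bound then yields
$$I_k:=h(\ln\Theta+\Sigma_k)-h(\Sigma_k)\to0.$$
Set $I_0:=\infty$. Also $I(\Theta;\Theta U)=1-\mathbb E\ln\Theta=\gamma$. Conditioning on $(N,\Xi)$ and using data processing,
$$I(\Theta;\Theta T)\le\mathbb E\min\{\gamma,I_N\}\to0.$$
By Proposition 2(b), $\limsup_n\Delta(F)\le1-\gamma$.

**Step 3: most superlevel sets are almost flat.** Fix $b>0$, and set $a:=4b$, $\sigma:=a/\sqrt{nJ}$ and $\delta:=e^{-b^2/2}$. For a set $\mathcal A$ of finite volume, let
$$\hat{\mathcal A}:=\{(\mathbf w,\mathbf g):\mathbf w-\sigma\mathbf g\in\mathcal A\},\qquad d(\mathcal A):=\inf\{\nu(\hat{\mathcal A}\triangle\mathcal E):\mathcal E\text{ is }\delta\text{-flat}\}.$$
Then $\nu(\hat{\mathcal A})=\mu(\mathcal A)$ and $|d(\mathcal A)-d(\mathcal A')|\le\mu(\mathcal A\triangle\mathcal A')$.

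Let $\psi:=-f'/f$ where $f>0$, and $\psi:=0$ elsewhere. Finite Fisher information implies that the difference quotients of $\sqrt f$ are bounded and convergent in $L^2$. By dominated convergence in $g$, the family of densities $f(w-\theta g)(2\pi)^{-1/2}e^{-g^2/2}$ is differentiable in quadratic mean at $\theta=0$. Its score is $g\psi(w)$ and its information is $J$.

For such a family, local asymptotic normality [19, Theorem 7.2] states that, with $(\mathbf W,\mathbf G)\sim F\otimes\mathcal N$,
$$\ln\frac{F(\mathbf W-\sigma\mathbf G)}{F(\mathbf W)}=\sigma\sum_{j=1}^nG_j\psi(W_j)-\frac{a^2}2+o_P(1).$$
Let $\mathbf u(\mathbf w)$ be the unit vector along $(\psi(w_j))_j$, or $\mathbf e_1$ if that vector vanishes. By the law of large numbers, $\sigma^2\sum_j\psi(W_j)^2\to a^2$. So the right side equals $a\langle\mathbf u(\mathbf W),\mathbf G\rangle-a^2/2+o_P(1)$.

Define two probability densities with respect to $\nu$:
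$$F_1(\mathbf w,\mathbf g):=F(\mathbf w-\sigma\mathbf g),\qquad F_2(\mathbf w,\mathbf g):=F(\mathbf w)e^{a\langle\mathbf u(\mathbf w),\mathbf g\rangle-a^2/2}.$$
Under $F\otimes\mathcal N$, the ratio $F_1/F_2$ tends to $1$ in probability, and $F_2/F$ has a fixed lognormal law. Hence
$$\|F_1-F_2\|_{L^1(\nu)}=2\,\mathbb E\big[(F_2/F)(1-F_1/F_2)_+\big]\to0.$$

For $t>0$, the set $\mathcal E_t:=\{F_2(\mathbf w,\mathbf g)\ge t\ge F(\mathbf w)e^{ab-a^2/2}\}$ is $\delta$-flat, since each nonempty section is a half-space at distance at least $b$ from the origin. Also $\widehat{L_t^+}=\{F_1\ge t\}$. Integrating over levels,
$$\int_0^\infty d(L_t^+)\,dt\le\|F_1-F_2\|_{L^1(\nu)}+e^{ab-a^2/2}=o(1)+e^{-4b^2}.$$
This holds for every fixed $b$. We may therefore let $b=b_n\to\infty$ so slowly that, with $V:=f_T(T)$,
$$\delta\to0,\qquad\mathbb E\big[d(L_T^+)/V\big]=\int_0^\infty d(L_t^+)\,dt\to0. \tag{11}$$
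We keep this choice below.

**Step 4: indexing the sets by volume.** Put $\rho(\mathbf z):=\infty$ if $F(\mathbf z)=0$, and otherwise
$$\rho(\mathbf z):=\mu\{F>F(\mathbf z)\}+\mu\{\mathbf z':F(\mathbf z')=F(\mathbf z),\ \|\mathbf z'\|\le\|\mathbf z\|\}.$$
This ranks points by density and breaks ties by norm. It maps Lebesgue measure on $L_t^+$ to Lebesgue measure on $[0,f_T(t)]$. Thus $\rho(\mathbf Z)/V\sim\mathrm{Unif}(0,1)$, and
$$\mathbb E\ln\rho(\mathbf Z)=h_L(F)-1. \tag{12}$$
The sets $\mathcal A_v:=\{\rho\le v\}$ have volume $\min\{v,\mu\{F>0\}\}$, and $\mathcal A_{f_T(t)}=L_t^+$ up to a null set. In particular, $v\mapsto d(\mathcal A_v)$ is $1$-Lipschitz.

Fix $c>0$ and let $V_c:=f_T(T/c)$. The density of $cT$ is $f_T(t/c)/c$, so (10) gives $\mathbb E|V_c/(cV)-1|\to0$. By (10) and (11), $\mathbb P(d(\mathcal A_{V_c})>\epsilon V_c)\to0$ for each $\epsilon>0$. The Lipschitz property now gives $d(\mathcal A_{cV})/V\to0$ in probability.

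Apply this on a finite grid of values of $c$, and use the Lipschitz property again. Since $\rho(\mathbf Z)/V$ is uniform over $(0,1)$, for each fixed $C$,
$$\sup_{v\le C\rho(\mathbf Z)}\frac{d(\mathcal A_v)}{\rho(\mathbf Z)}\to0\quad\text{in probability}. \tag{13}$$
This statement depends only on $\mathbf Z\sim F$, and not on any quantizer.

**Step 5: the converse.** For each $n$, choose a quantizer with error density $F$ and $\overline H(Q)\le\overline H^*(F)+1/n$. Choose $\tau$ so large that $\eta_\tau\le1/n$ and $\mathbb E[-\ln M]\le\overline H^*(F)+2/n$. Put $W_n:=\ln(\rho(\mathbf Z)/M)$. By (2) and (3), $\mathbb P(W_n\le t)\le e^t$.

Fix $t\in\mathbb R$ and $\epsilon>0$, and let $\lambda:=e^t$. Call a cell *good* if $d(\mathcal A_{\lambda v_i})<\epsilon v_i$. Given $S$, apply Lemma 5 to the good cells, with $\mathcal F_i=\hat{\mathcal A}_{\lambda v_i}$ and $\delta$-flat sets $\mathcal E_i$ satisfying $\nu(\mathcal F_i\triangle\mathcal E_i)\le\epsilon v_i$. This gives
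$$\mathbb P(W_n\le t,\ \text{the cell of }\mathbf X\text{ is good})\le1-e^{-\lambda-\epsilon}+\epsilon+2\delta^{1/7}+1/n.$$

Suppose instead that $W_n\le t$ and the cell is not good. The case $\rho(\mathbf Z)\le\epsilon M$ has probability at most $\epsilon$. Otherwise, $v:=\lambda M$ satisfies
$$v\le(\lambda/\epsilon)\rho(\mathbf Z),\qquad d(\mathcal A_v)\ge\epsilon M\ge(\epsilon/\lambda)\rho(\mathbf Z),$$
which has probability $o(1)$ by (13).

Letting $n\to\infty$ and then $\epsilon\to0$, we get $\limsup_n\mathbb P(W_n\le t)\le\Psi(t)$ for every $t$. Apply (8) and dominated convergence, and then let $c\to\infty$. This gives $\liminf_n\mathbb EW_n\ge-\gamma$. By (12), $\mathbb EW_n\le\Delta(F)-1+2/n$. Hence $\liminf_n\Delta(F)\ge1-\gamma$.

**Step 6: the expansion (7).** The variable $\ln F(\mathbf Z)$ is a sum of i.i.d. variables with variance $\varsigma^2$. By Step 1, they are nonlattice, so $\varsigma>0$. Let $\phi$ be the standard normal density. Stone's local limit theorem [20] states that for each $y>0$, uniformly in $x$,
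$$\varsigma\sqrt n\;\mathbb P\big(\ln F(\mathbf Z)\in[x,x+y]\big)-y\,\phi\Big(\frac{x+nh(f)}{\varsigma\sqrt n}\Big)\to0.$$
The case $y=1$ bounds the first term by a constant times $1+y$, uniformly in $n$ and $x$.

The density of $\ln T$ at $x$ is $\int_0^\infty e^{-y}\,\mathbb P(\ln F(\mathbf Z)\in[x,x+y])\,dy$. By dominated convergence, the density $q_n$ of $(\ln T+nh(f))/(\varsigma\sqrt n)$ converges uniformly to $\phi$.

Eventually $q_n\le1$, so Fatou's lemma gives $\liminf_nh(q_n)\ge h(\phi)$. The variance of $q_n$ tends to $1$, so $\limsup_nh(q_n)\le h(\phi)$. Therefore
$$-h_L(F)=h(\ln T)+\mathbb E\ln T=\tfrac12\ln(2\pi e\,n\varsigma^2)-nh(f)-1+o(1).$$
Adding $\Delta(F)=1-\gamma+o(1)$ proves (7). ∎
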